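\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\U{{\mathcal U}}
\def\F{{\mathcal F}}
\def\WP{{\mathcal{WP}}}
\def\op{{\rm op}}
\def\tr{{\rm tr}}
\def\e{{\rm e}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}
\def\hh{{\mathfrak h}}
\def\dd{{\mathfrak d}}
\def\y{{\mathsf y}}
\newcommand{\1}{\mathbb I}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exponentially small transitions in arbitrary dimension]{Exponentially small non-adiabatic transitions of wave packets in arbitrary dimension}
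\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponentially small wave packet that changes its energy level when a coherent state passes an avoided crossing with a small fixed gap, or misses a conical intersection by a small fixed distance. The space dimension is arbitrary, and the Hamiltonian is a general analytic, time-dependent, matrix-valued symbol of subquadratic growth. We expand the coherent state matrix elements of the propagator to all orders, with relative error bounds, in terms of one complex classical trajectory that goes around the crossing. The expansion stays uniform as the gap closes.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the semi-classical system
\begin{equation}\label{system}
i\eps\partial_t\psi^\eps=\widehat H(t)\psi^\eps,\qquad \psi^\eps(0)=\vec e\;\WP^\eps_{z_0}g^{\Gamma_0},
\end{equation}
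in $L^2(\R^d,\C^N)$. Here $\widehat H(t)$ is the Weyl quantization of a Hermitian matrix $H(t,z)$ that depends analytically on time and on $z=(x,\xi)\in\R^{2d}$. The initial datum is built from a vector $\vec e\in\C^N$, a Gaussian $g^{\Gamma_0}$, and the wave packet transform
\[
\WP^\eps_{z}\varphi(x)=\eps^{-d/4}\,\e^{ip\cdot(x-q)/\eps}\,\varphi\Big(\frac{x-q}{\sqrt\eps}\Big),\qquad z=(q,p).
\]
If two eigenvalues of $H$ come close along the path of the packet without meeting, almost all of the mass stays on its own level. Our goal is to compute the part that does not.

\medskip
The answer is known when the gap seen by the packet vanishes or tends to zero with $\eps$. For Schr\"odinger operators with matrix potential, true crossings were treated by G.~Hagedorn \cite{Hag94}, and gaps of size $\sqrt\eps$ by G.~Hagedorn and A.~Joye \cite{HJ98}; see \cite{FGH,Cu} for later results at and near conical intersections, and \cite{WW} for Bloch bands. C.~Fermanian Kammerer, C.~Lasser and D.~Robert \cite{FLR1,FLR2} developed the theory for general Hamiltonians with codimension one crossings, and their work is our starting point. These situations are exceptional, however. A generic perturbation of $H$ opens a codimension one crossing, and a generic trajectory misses a conical one. The gap is then independent of $\eps$ and the transition is exponentially small. It is invisible in expansions whose remainders are powers of $\eps$, including those that follow from the normal forms of \cite{CdV}.

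\medskip
When $H$ depends on $t$ alone, the transition amplitude is given by the Landau--Dykhne formula, proved in \cite{JKP}. For wave packets, its leading term was found by Hagedorn and Joye \cite{HJ05} in dimension $d=1$, for a small fixed gap and in a scattering setting; see \cite{JM} for other systems in one dimension. The transmitted packet is Gaussian, and both its size and its momentum exceed the naive predictions. These proofs fix the energy and apply the complex WKB method to an ordinary differential equation, so they are tied to $d=1$.

In higher dimensions, W.~Miller and T.~George \cite{MG} proposed in 1972 to describe the transition by complex classical trajectories. There are also formal and numerical treatments by superadiabatic representations \cite{BGT,BGH}. The rigorous results known to us are exponential upper bounds \cite{HJ01,MNS}, and the asymptotics of a resonance width in a particular stationary model \cite{GM}. We know of no previous proof of the leading term of the transmitted packet, or of its exact exponential rate, for non-separable systems with $d\ge2$.

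\medskip
We prove the complex trajectory formula in every dimension. Its simplest case reads as follows. Let $H^0(z)$ be a $2\times2$ Hamiltonian of Schr\"odinger or Bloch type,
\begin{equation}\label{examples}
H_S=\tfrac12|\xi|^2\,\1+V(x),\qquad H_A=A(\xi)+W(x)\1,
\end{equation}
or any other one with a codimension one crossing. Take a classical trajectory that passes once, transversally, through a crossing of any codimension during $[0,T]$, and exchanges the upper and the lower level there. Let $H$ be close to $H^0$ and let $z_0$ be close to the starting point, where closeness does not depend on $\eps$. Continue the eigenvalue $h$ of $H$ along a complex time path $\mathcal C$ that goes around the crossing time. There is exactly one nearby complex trajectory $z(t)=(q(t),p(t))$ of $h$ such that
\begin{equation}\label{bvpreal}
p(0)-p_0=\Gamma_0(q(0)-q_0)\qquad\text{and}\qquad z_*:=z(T)\ \text{is real}.
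\end{equation}
In a fixed phase space neighbourhood of $z_*$, the solution of \eqref{system} is
\[
\psi^\eps(T)=\e^{iS_*/\eps}\big(\mathcal R\vec e\;\WP^\eps_{z_*}\varphi_*+O(\sqrt\eps)\big).
\]
The complex action $S_*$, the Gaussian $\varphi_*$ and the parallel transport $\mathcal R$ are computed along this trajectory. One has $\Im S_*>0$ unless the real trajectory from $z_0$ hits a true crossing. Theorem~\ref{thm:main} gives a complete expansion. It allows time-dependent $N\times N$ Hamiltonians, several successive crossings, and crossings of more than two eigenvalues. No smoothness of the eigenprojectors at the crossing is needed, and no superadiabatic preparation of the data.

\medskip
The proof uses exponential weights in the phase space of space-time, a method that goes back to \cite{HS,Sj} and was applied to adiabatic upper bounds by A.~Martinez \cite{Ma94,Ma02}. The new point is the construction of a weight and of a matrix multiplier for which the system is dissipative and which lose \emph{nothing} along the complex trajectory. In the corresponding norm the transmitted packet has size one, and a wave packet expansion of finite order determines it.

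As in \cite{HJ05}, the gap has to be small. We work on finite time intervals and do not study the scattering limit. Nor do we discuss the packet that stays on the upper, or on the lower, level; for a fixed gap it is covered by adiabatic theory.

\section{Preliminary results}

\subsection{Hamiltonians and Gaussian states}
Scalar products are antilinear in the first argument, and the dot product is bilinear. For matrices, $\Re M=(M+M^*)/2$ and $\Im M=(M-M^*)/2i$. In any dimension we write
\[
J=\begin{pmatrix}0&\1\\-\1&0\end{pmatrix},\qquad \sigma(z,z')=Jz\cdot z',\qquad \{f,g\}=J\nabla f\cdot\nabla g,\qquad \hh(w)=\tfrac1{2i}\sigma(w,\bar w),
\]
and $\widehat a=\op^w_\eps(a)$ is the Weyl quantization. The parameter $\delta\in\R^k$ below describes the perturbation that opens the gap.

\begin{assumption}[Analyticity]\label{hyp:an}
The matrix $H=H^\delta(t,z)$ is Hermitian for real arguments. It is holomorphic in $\{|\delta|<\eta_0,\ |\Im(t,z)|<\eta_0\}$, and its second derivatives in $(t,z)$ are bounded there.
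\end{assumption}

After decreasing $\eta_0$, all higher derivatives are bounded too, and $|\nabla_{t,z}H|\le C\langle(t,z)\rangle$. The unitary propagator $\U^\eps(t,t')$ exists and preserves the Schwartz space \cite{MaRo}.

Let $\widehat T^\eps(z)=\e^{i\sigma(z,\widehat z)/\eps}$ and $\Lambda_\eps\varphi=\eps^{-d/4}\varphi(\cdot/\sqrt\eps)$. Then
\begin{equation}\label{group}
\WP^\eps_z=\e^{-\frac{i}{2\eps}p\cdot q}\,\widehat T^\eps(z)\Lambda_\eps,\qquad
\widehat T^\eps(z)\widehat T^\eps(z')=\e^{\frac i{2\eps}\sigma(z,z')}\,\widehat T^\eps(z+z').
\end{equation}
Let $\mathcal G$ be the span of the products of polynomials and integrable complex Gaussians. On $\mathcal G$ these operators and identities make sense for complex $z,z'$.

For a complex symmetric matrix $\Gamma$ with $\Im\Gamma>0$, let $g^\Gamma(y)=c_\Gamma\e^{\frac i2\Gamma y\cdot y}$ be normalized in $L^2$, and put $L_\Gamma=\{(y,\Gamma y):y\in\C^d\}$. The planes $L_\Gamma$ are the complex Lagrangian planes on which $\hh$ is positive definite, and
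\begin{equation}\label{annih}
\widehat T^1(w)g^\Gamma=g^\Gamma\qquad\text{for }w\in L_\Gamma .
\end{equation}
Let $\mathsf S(t)$ be complex symmetric, and let $F=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ solve $\dot F=J\mathsf SF$, $F(0)=\1$. As long as $\hh$ is positive definite on $F(t)L_\Gamma$, the equation $i\partial_t\varphi=\op^w_1(\frac12\mathsf Sw\cdot w)\varphi$ with datum $g^\Gamma$ is solved by
\begin{equation}\label{meta}
\mathcal M[F]g^\Gamma=c_\Gamma\det(A+B\Gamma)^{-1/2}\exp\big(\tfrac i2(C+D\Gamma)(A+B\Gamma)^{-1}y\cdot y\big),
\end{equation}
with the square root continued in $t$. The computation is the same as for real $\mathsf S$, see \cite{CR}.

\subsection{Rays}
At a crossing a classical trajectory may branch. We use the following version of the generalized bicharacteristics of symmetric hyperbolic systems, compare \cite{Iv}. A density matrix is a non-negative matrix of trace one.

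\begin{definition}
A \emph{ray} of $H$ is a Lipschitz curve $t\mapsto(z(t),\lambda(t))\in\R^{2d}\times\R$ such that, for almost every $t$, some density matrix $\varpi$ satisfies
\[
H(t,z)\varpi=\lambda\varpi,\qquad \dot z=J\,\tr(\varpi\,\partial_zH),\qquad \dot\lambda=\tr(\varpi\,\partial_tH).
\]
\end{definition}

While $\lambda(t)$ is a simple eigenvalue, a ray is a Hamiltonian trajectory of that eigenvalue, and is therefore determined by any one of its points. If $H$ does not depend on $t$, then $\lambda$ is constant.

\section{Precise statement of the results}

\subsection{Complex trajectories and parallel transport}\label{sec:complex}
We work near one ray of $H^0$ that goes straight through the crossings it meets.

\begin{assumption}[Reference ray]\label{hyp:ray}
Near $[0,T]$ there are real-analytic maps $z^\circ(t)\in\R^{2d}$, $\lambda^\circ(t)\in\R$ and $V(t)\in\C^N$, with $|V|=1$, such that the following holds for $K(t)=H^0(t,z^\circ(t))-\lambda^\circ(t)$.
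\begin{enumerate}
\item[a)] $KV=0$ and $\dot z^\circ=J\langle V,\partial_zH^0(t,z^\circ)V\rangle$. In particular $(z^\circ,\lambda^\circ)$ is a ray.
\item[b)] $\ker K(t)=\C V(t)$ except at times $0<t_1<\dots<t_m<T$. For each $j$ there is a sign $\kappa_j=\pm1$ such that $-\kappa_j\langle v,\dot K(t_j)v\rangle>0$ for all non-zero $v\in\ker K(t_j)$ orthogonal to $V(t_j)$.
\item[c)] No other ray of $H^0$ on $[0,T]$ has $z(0)=z^\circ(0)$ and $z(T)=z^\circ(T)$.
\end{enumerate}
\end{assumption}

If two eigenvalues meet at $t_j$, condition b) says that their slopes along the ray differ. If more meet, it says that $\lambda^\circ$ has the largest or the smallest slope, as in the multi-level Landau--Zener problem of \cite{BE}. Condition c) excludes that the transmitted packet is hidden by another one. In the basic situation all three conditions are automatic.

\begin{proposition}\label{prop:two}
Let $H^0(z)=v(z)\1+\sum_{k=1}^3f_k(z)\sigma_k$, where the $\sigma_k$ are the Pauli matrices. Suppose that a trajectory of one of the eigenvalues $v\pm|f|$ first reaches $\{f=0\}$ at a time $t_1>0$, at a point where
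\[
\{v,f\}\neq0\qquad\text{and}\qquad\{f_j,f_k\}=0\ \text{ for all }j,k .
\]
Then it continues analytically beyond $t_1$ as a trajectory of the other eigenvalue. Assumption~\ref{hyp:ray} holds for every $T>t_1$ that precedes its return to $\{f=0\}$.
\end{proposition}

The proof is in Appendix~\ref{app:two}. The condition $\{f_j,f_k\}=0$ holds for the Hamiltonians \eqref{examples}, whatever the codimension of the crossing, and for the codimension one crossings of \cite{FLR1}.

\medskip
By Rellich's theorem \cite[Ch.~II, \S6]{Ka}, $K(t)$ has analytic eigenvalues and eigenvectors. The eigenvalue belonging to $V$ is identically zero. Since $\dot KV=-K\dot V$, condition b) means that the other eigenvalues which vanish at $t_j$ have non-zero slopes of sign $-\kappa_j$. Thus $0$ is a simple eigenvalue of $K(t)$ for all complex $t\ne t_j$ near $[0,T]$. Let $\mathcal C$ be the path from $0$ to $T$ that follows the real axis and avoids each $t_j$ by a half circle of small radius $r_0$ in $\{\kappa_j\Im t\ge0\}$. For small $\delta$, the matrix $H^\delta$ has a simple holomorphic eigenvalue $h(t,z)$, close to $\lambda^\circ(t)$, in a neighbourhood of $\{(t,z^\circ(t)):t\in\mathcal C\}$. We denote its eigenprojector by $\Pi$ and put $R=(H-h)^{-1}(\1-\Pi)$.

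Fix two widths $\Gamma_0,\Gamma_1$. For $z_j=(q_j,p_j)\in\R^{2d}$ set
\[
\phi_j(x)=p_j\cdot(x-q_j)+\tfrac12\Gamma_j(x-q_j)\cdot(x-q_j),\qquad j=0,1,
\]
and let $\bar\phi_1$ be the polynomial with the conjugate coefficients. Consider along $\mathcal C$ the problem
\begin{equation}\label{bvp}
\dot z=J\partial_zh(t,z),\qquad p(0)=\nabla\phi_0(q(0)),\qquad p(T)=\nabla\bar\phi_1(q(T)),
\end{equation}
and denote by $F(t)$ the linearized flow. For $(\delta,z_0,z_1)=(0,z^\circ(0),z^\circ(T))$ it is solved by $z^\circ$, and then $\hh(F(T)w)\ge\hh(w)$ by Lemma~\ref{lem:flow}. Hence $F(T)L_{\Gamma_0}\cap\overline{L_{\Gamma_1}}=\{0\}$. By the implicit function theorem, for nearby parameters \eqref{bvp} has a unique solution close to $z^\circ$, and it depends analytically on them. With this solution we associate three objects. The first is the action
\[
\Psi=\phi_0(q(0))+\int_{\mathcal C}\big(p\cdot\dot q-h(t,z)\big)\,dt-\bar\phi_1(q(T)).
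\]
The second is the Gaussian $\mathcal M[F(T)]g^{\Gamma_0}$, which is well defined by Lemma~\ref{lem:flow} if $r_0$ is small. The third is the rank one matrix $\mathcal R=\mathcal R(T)$ given by
\begin{equation}\label{transport}
\dot{\mathcal R}=\Big(\frac{d}{dt}\Pi(t,z(t))+\Omega(t,z(t))\Big)\mathcal R,\qquad\mathcal R(0)=\Pi(0,z(0)),
\end{equation}
\[
\Omega=\frac12\sum_{k=1}^d\Pi\big(\partial_{\xi_k}H\,R\,\partial_{x_k}H-\partial_{x_k}H\,R\,\partial_{\xi_k}H\big)\Pi .
\]
This is the parallel transport of \cite{FLR1}, continued to complex time. It satisfies $\Pi\mathcal R=\mathcal R$. The three objects do not change under a given homotopy of $\mathcal C$ inside the punctured half discs, provided the parameters are close enough to their reference values.

\subsection{Main result: the transition to all orders}
The object of our main theorem is the $N\times N$ matrix
\[
\mathcal A^\eps(t',t)=\big\langle\WP^\eps_{z_1}g^{\Gamma_1},\ \U^\eps(t',t)\,\WP^\eps_{z_0}g^{\Gamma_0}\big\rangle_{L^2(\R^d)} .
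\]

\begin{theorem}[Complex trajectory formula]\label{thm:main}
Let Assumptions~\ref{hyp:an} and~\ref{hyp:ray} hold. There are a real neighbourhood $\mathcal O$ of $(0,z^\circ(0),z^\circ(T))$ and smooth matrix-valued functions $a_j$ on $\mathcal O$ with the following property. For every $l\in\N$ there is $C_l>0$ such that, for all $(\delta,z_0,z_1)\in\mathcal O$ and $0<\eps\le1$,
\[
\Big|\,\e^{-i\Psi/\eps}\mathcal A^\eps(T,0)-\sum_{j<l}\eps^ja_j\Big|\le C_l\,\eps^l .
\]
The leading coefficient is $a_0=\langle g^{\Gamma_1},\mathcal M[F(T)]g^{\Gamma_0}\rangle\,\mathcal R\neq0$.
\end{theorem}

The neighbourhood does not depend on $\eps$. One formula thus covers true crossings, the Landau--Zener regime $|\delta|\sim\sqrt\eps$, and fixed gaps.

To describe the wave function, put $g^\eps_z=\WP^\eps_zg^{i\1}$ and localize in phase space by
\[
\mathcal P_{\mathcal K}\psi=(2\pi\eps)^{-d}\int_{\mathcal K}\langle g^\eps_z,\psi\rangle\,g^\eps_z\,dz .
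\]
Here $\mathcal K$ is a small enough compact neighbourhood of $z^\circ(T)$. One may add to it any compact set that is not reached at time $T$ by the rays of $H^0$ issued from $z^\circ(0)$.

\begin{corollary}[The transmitted wave packet]\label{cor:wp}
For $(\delta,z_0)$ near $(0,z^\circ(0))$, exactly one trajectory of $h$ along $\mathcal C$ close to $z^\circ$ satisfies \eqref{bvpreal}. Along it, compute $\mathcal R$ and
\[
S_*=\phi_0(q(0))+\int_{\mathcal C}(p\cdot\dot q-h)\,dt,\qquad\alpha=\Im S_*,\qquad\varphi_*=\mathcal M[F(T)]g^{\Gamma_0}.
\]
Then the solution of \eqref{system} satisfies, uniformly in $(\delta,z_0)$,
\[
\big\|\mathcal P_{\mathcal K}\psi^\eps(T)-\e^{iS_*/\eps}\,\mathcal R\vec e\;\WP^\eps_{z_*}\varphi_*\big\|_{L^2}\le C\sqrt\eps\;\e^{-\alpha/\eps}\,|\vec e\,| .
\]
Moreover $\alpha\ge0$. If $m\ge1$, and if the eigenvalue $h(0,z_0)$ stays simple on $[0,T]$ along its real trajectory issued from $z_0$, then $\alpha>0$.
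\end{corollary}

For $|\vec e\,|=1$ the transition probability is therefore $\e^{-2\alpha/\eps}\big(\|\varphi_*\|^2|\mathcal R\vec e\,|^2+O(\sqrt\eps)\big)$. The next statement compares the exact rate with the Landau--Zener rate.

\begin{corollary}[The rate]\label{cor:rate}
The function $\alpha(\delta,z_0)$ is real-analytic and $\Im z(0)=J\nabla_{z_0}\alpha$. Suppose in addition that $N=2$ and $m=1$, and put $a=|\tr\,\dot K(t_1)|$.
\begin{enumerate}
\item Let $\delta\in\R$ and $z_0=z^\circ(0)$. If $H^0$ has analytic eigenvalues $h_1,h_2$ and eigenprojectors $\Pi_1,\Pi_2$ near the crossing point, then, with the matrices evaluated at that point,
\[
\alpha=\frac{\pi\delta^2}{a}\,\big\|\Pi_2\,\partial_\delta H^\delta|_{\delta=0}\,\Pi_1\big\|^2+O(\delta^3).
\]
\item Let $\delta=0$, $\Gamma_0=i\1$ and $z_0=z^\circ(0)+u$. Suppose that $H^0$ and $V$ are real, and let $V^\perp$ be a real unit vector orthogonal to $V(t_1)$. Put $c=\langle V^\perp,\partial_zH^0V\rangle(t_1,z^\circ(t_1))$ and $c_0=\lim_{t\uparrow t_1}F(t)^\top c$, with $F$ taken along $z^\circ$. Then
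\[
\alpha=\frac{\pi\,(c_0\cdot u)^2}{a+2\pi|c_0|^2}+O(|u|^3).
\]
\end{enumerate}
\end{corollary}

In the first case the Landau--Zener rate is the leading term. The second case is that of a packet missing a conical intersection. There the Landau--Zener rate of the central trajectory, $\pi(c_0\cdot u)^2/a$, is too large already at leading order. Note also that $z(0)=z_0-\nabla\alpha+iJ\nabla\alpha$ when $\Gamma_0=i\1$. For time-independent $H$, conservation of $h$ then gives $h(z_*)-h(z_0)=-\nabla h(z_0)\cdot\nabla\alpha+O(|\nabla\alpha|^2)$. This is the multi-dimensional form of the momentum shift of \cite{HJ05}.

\subsection{Organization of the paper}
Section~\ref{sec:away} sets up the weighted estimates and shows that amplitudes are exponentially small in the absence of a connecting ray. In Section~\ref{sec:along} we construct the weight adapted to a complex ray, propagate wave packets along that ray, and prove the theorem and its corollaries. The two appendices deal with the linearized flow and with Proposition~\ref{prop:two}.

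\section{Exponential estimates away from the rays}\label{sec:away}

We now treat time as a position variable. Put $n=d+1$, $X=(t,x)$, $\Xi=(\tau,\xi)$ and $\rho=(X,\Xi)$, which we also write as $(t,\tau,z)$. Let
\[
P=P^\delta=\tau+H^\delta(t,z),\qquad \widehat P^{-1}f(t)=\frac i\eps\int_{-\infty}^t\U^\eps(t,t')f(t')\,dt'\quad(f\in\mathcal G),
\]
so that $\widehat P\widehat P^{-1}f=f$. With $\tau=-\lambda$, the rays of $H^0$ are the solutions of $(\rho,\dot\rho)\in\mathcal V$, where $\mathcal V$ is the closed set
\[
\mathcal V=\big\{\big(\rho,J\,\tr(\varpi\nabla P^0(\rho))\big):\ \varpi\text{ a density matrix},\ P^0(\rho)\varpi=0\big\}.
\]
It suffices to prove all estimates for small $\eps$.

\subsection{Weighted estimates}
Let $g_\rho=\widehat T^\eps(\rho)\Lambda_\eps g^{i\1}$ on $\R^n$, and let $\F u(\rho)=(2\pi\eps)^{-n/2}\langle g_\rho,u\rangle$. The map $\F$ is an isometry into $L^2(\R^{2n})$. Each point of $\C^{2n}$ can be written in a unique way as
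\[
Z(\rho,\theta)=\rho+\theta+iJ\theta,\qquad\rho,\theta\in\R^{2n},
\]
and one has
\begin{equation}\label{imsigma}
\Im\sigma\big(Z(\rho,\theta),Z(\rho',\theta')\big)=\rho\cdot\theta'-\theta\cdot\rho',\qquad\hh(Z(\rho,\theta))=-\rho\cdot\theta-|\theta|^2 .
\end{equation}
Let $a$ be holomorphic and polynomially bounded in the strip $|\Im\zeta|<\eta_0$, let $\zeta_0=Z(\rho_0,\theta)$ belong to the strip, and put $a_{\zeta_0}=a(\zeta_0+\cdot)$. For $v\in\mathcal G$ we have
\begin{equation}\label{transl}
\F\big(\widehat a\,\widehat T^\eps(\zeta_0)v\big)(\rho_0+\rho)=\e^{i\chi(\rho)}\,\e^{\theta\cdot(\rho+\rho_0/2)/\eps}\,\F(\widehat a_{\zeta_0}v)(\rho),
\end{equation}
with a real affine function $\chi$ that does not depend on $a$ and $v$. Indeed, the identity $\langle g,\widehat a\,\widehat T^\eps(\zeta_0)v\rangle=\langle\widehat T^\eps(-\bar\zeta_0)g,\widehat a_{\zeta_0}v\rangle$, $g\in\mathcal G$, extends analytically from real $\zeta_0$. Since $\theta-iJ\theta\in L_{i\1}$, \eqref{group} and \eqref{annih} show that $\widehat T^\eps(-\bar\zeta_0)g_{\rho_0+\rho}$ is the required multiple of $g_\rho$.

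For a smooth real function $G$ on $\R^{2n}$ we set
\[
\zeta_G(\rho)=Z(\rho,\nabla G(\rho)),\qquad\F_Gu=\e^{-G/\eps}\F u,\qquad\|u\|_G=\|\F_Gu\|_{L^2}.
\]
The next lemma is a form of the estimates of \cite{Sj,Ma02}. We give a proof, because our symbols are unbounded and we need the pointwise statement.

\begin{lemma}\label{lem:weight}
There are $b_0,c>0$ such that the following holds if $|\nabla G|,|\nabla^2G|\le b_0$ and $u\in\mathcal S'(\R^n,\C^N)$.
\begin{enumerate}
\item If $a$ is holomorphic and $|a(\zeta)|\le(r+|\zeta-\zeta_G(\rho_0)|)^l$ in the strip, then
\[
|\F_G\widehat au(\rho_0)|\le C_l\,(r+\sqrt\eps)^l\,\eps^{-n}\int\e^{-c|\rho|/\sqrt\eps}\,|\F_Gu(\rho_0+\rho)|\,d\rho .
\]
\item If $U=\F_Gu\in L^2$ and $M$ is a compactly supported $\mathcal C^1$ matrix function, then
\[
\big|\langle U,M\F_G\widehat Pu\rangle-\langle U,MP(\zeta_G)U\rangle\big|\le C\eps\,\sup\big(|M|+|\nabla M|\,|(\nabla P)(\zeta_G)|\big)\,\|U\|^2 .
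\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta=\nabla G(\rho_0)$ and $\zeta_0=\zeta_G(\rho_0)$. The Wigner function of two coherent states gives
\[
\langle g_0,\widehat a_{\zeta_0}g_\rho\rangle=(\pi\eps)^{-n}\int a(\zeta_0+\omega)\,\e^{-(\omega-\rho/2)^2/\eps+iJ\rho\cdot\omega/\eps}\,d\omega .
\]
We shift $\omega$ by $i\mu J\rho/|\rho|$, where $\mu=\frac12\min(|\rho|,\eta_0)$. This gains the factor $\e^{(\mu^2-\mu|\rho|)/\eps}$, so that
\[
|\langle g_0,\widehat a_{\zeta_0}g_\rho\rangle|\le C_l(r+\sqrt\eps+|\rho|)^l\,\e^{-c_1\min(|\rho|,|\rho|^2)/\eps}.
\]
For $u=\widehat T^\eps(\zeta_0)v\in\mathcal G$, the inversion formula $v=\F^*\F v$ and \eqref{transl} yield
\[
|\F\widehat au(\rho_0)|\le(2\pi\eps)^{-n}\int|\langle g_0,\widehat a_{\zeta_0}g_\rho\rangle|\,\e^{-\theta\cdot\rho/\eps}\,|\F u(\rho_0+\rho)|\,d\rho .
\]
If $b_0\le c_1/4$, the kernel decays exponentially, and truncation of Hermite expansions extends the inequality to $u\in\mathcal S'$. We conclude by $|G(\rho_0+\rho)-G(\rho_0)-\theta\cdot\rho|\le2b_0\min(|\rho|,|\rho|^2)$ and $\min(|\rho|,|\rho|^2)/\eps\ge|\rho|/\sqrt\eps-1$.

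(2) To evaluate $\F_G\widehat Pu$ at $\rho_0$, expand $P$ to first order at $\zeta_G(\rho_0)$. By (1) and Young's inequality, the remainder contributes $O(\eps)\|U\|$ in $L^2$. The linear term is $(\nabla P)(\zeta_G(\rho_0))\cdot\mathsf m(\rho_0)$, where $\mathsf m(\rho_0)=\F_G((\widehat\rho-\zeta_G(\rho_0))u)(\rho_0)$. We claim that
\[
\mathsf m\,U^*=\tfrac\eps2(\1+iJ)\nabla(UU^*).
\]
By density and \eqref{transl}, it is enough to check this for $G=0$ and $\rho_0=0$. There $\eps\nabla U=iJ\mathsf m$, and $iJ\mathsf m=\mathsf m$ because $(\widehat X+i\widehat\Xi)g_0=0$. Hence $(\1+iJ)\eps\nabla U=2\mathsf m$ and $(\1+iJ)\nabla U^*=0$, which proves the claim. One integration by parts ends the proof.
\end{proof}

Consider pairs $(G,M)$ of smooth functions, with $M$ matrix-valued, of the following kind. The weight is $G=k(t)+g$ with $\inf k'>0$ and $g$ bounded. Both $g$ and $M-\1$ vanish for $|(t,z)|\ge R_0$. Finally $\nabla G$, $\nabla^2G$, $M-\1$ and $\nabla M$ are uniformly small, depending on $R_0$. For such a pair and small $\mu\ge0$,
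\begin{equation}\label{mono}
-\partial_\mu\,\Im\big(M\,P(\zeta_{G+\mu t})\big)=\Re M-\Im\big(M\,(\partial_tH)(\zeta_{G+\mu t})\big)\ge\tfrac12 .
\end{equation}
For $|(t,z)|\le R_0$ this follows from smallness. Elsewhere $M=\1$ and only the $\tau$-component of $\zeta_{G+\mu t}$ is non-real, so the expression equals $\1$. We call the pair \emph{dissipative} if $\Im(MP(\zeta_G))\le0$ on $\R^{2n}$.

\begin{lemma}[Stability]\label{lem:stab}
There are $C,C_1>0$, depending only on $R_0$ and the bounds on $H$, such that for every dissipative pair the weight $G^\eps=G+C_1\eps t$ satisfies
\[
\|u\|_{G^\eps}\le C\eps^{-1}\|\widehat Pu\|_{G^\eps}\qquad\text{for all }u\in\mathcal S'\text{ with }\|u\|_{G^\eps}<\infty .
\]
This applies in particular to $u\in\mathcal G+\widehat P^{-1}\mathcal G$.
\end{lemma}

\begin{proof}
By \eqref{mono}, $-\Im(MP(\zeta_{G^\eps}))\ge C_1\eps/2$. Apply Lemma~\ref{lem:weight}(2) with the multiplier $\chi(\rho/r)M$, where $\chi\ge0$ is a cut-off function equal to $1$ near $0$. The supremum in that lemma is bounded as $r\to\infty$, since $\nabla P$ grows at most linearly in $(t,z)$. In the limit we get
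\[
(C_1/2-C)\,\eps\|u\|^2_{G^\eps}\le2\|u\|_{G^\eps}\|\widehat Pu\|_{G^\eps},
\]
and we take $C_1$ large. For $u\in\mathcal G+\widehat P^{-1}\mathcal G$, the function $\|u(t)\|^2$ is bounded and has Gaussian decay as $t\to-\infty$. As $\int|\F u|^2d\tau\,dz$ is a Gaussian average of this function, $\|u\|_{G^\eps}$ is finite.
\end{proof}

\subsection{Escape functions}
Let $\mathcal E$ be the class of real functions $k(t)+g(\rho)$ with $k',g\in\mathcal C_b^\infty$, $\inf k'>0$, and $g=0$ for large $|(t,z)|$. Take $G_0\in\mathcal E$ and a matrix function $M_0\in\mathcal C^\infty_b$ that vanishes for large $|(t,z)|$. Let $b>0$ be small, $|\delta|\le b$, and
\[
G=bG_0+O(b^2),\qquad M=\1+ibM_0+O(b^2),
\]
where the remainders are measured in $\mathcal C^3$ and supported in a fixed compact set. Since $P^\delta$ is Hermitian at real points, Taylor's formula gives
\begin{equation}\label{first}
-b^{-1}\,\Im\big(MP^\delta(\zeta_G)\big)=\{P^0,G_0\}-\Re(M_0P^0)+O(b),
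\end{equation}
uniformly on $\R^{2n}$, and in $\mathcal C^2$ on compact sets. For large $|(t,z)|$ the left hand side is exactly $k'(t)$.

We shall repeatedly use an elementary fact.
\begin{enumerate}
\item[(F)] If $f_1,f_2$ are continuous on a compact set, $f_2\ge0$, and $f_1>0$ on $\{f_2=0\}$, then $f_1+Lf_2>0$ for all large $L$.
\end{enumerate}
Let $\chi_1(t,z)\ge0$ be a cut-off function equal to $1$ on a large ball. Adding
\[
M_L=-L\,\chi_1(t,z)\langle\tau\rangle^{-2}P^0
\]
to $M_0$ adds $L\chi_1\langle\tau\rangle^{-2}(P^0)^2$ to \eqref{first}. This is at least $L\chi_1/2$ for large $|\tau|$. By (F), it therefore suffices to make the quadratic form of $\{P^0,G_0\}$ positive on
\[
\Sigma=\{(\rho,[v])\in\R^{2n}\times\C{\rm P}^{N-1}:\ P^0(\rho)v=0\}.
\]
We call $E\in\mathcal E$ an \emph{escape function} if $\langle v,\{P^0,E\}v\rangle>0$ on $\Sigma$, or equivalently if $Y\cdot\nabla E(\rho)>0$ for all $(\rho,Y)\in\mathcal V$. Then $(bE,\1+ibM_L)$ is dissipative for large $L$, small $b$ and $|\delta|\le b$.

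We obtain escape functions from a penalized distance, an idea familiar from the theory of Lyapunov functions of cone fields \cite{FS,BS}. The cost of a piecewise $\mathcal C^1$ path $\omega$, of any duration, is $\int{\rm dist}((\omega,\dot\omega),\mathcal V)\,ds$. Let $\dd(\rho,\rho')$ be the infimum of the costs of the paths from $\rho$ to $\rho'$. The triangle inequality holds, and running quickly along a segment shows that $\dd(\rho,\rho')\le|\rho-\rho'|$.

\begin{lemma}\label{lem:escape}
\begin{enumerate}
\item Consider paths of cost at most $1$ that start with bounded $(t,z)$ and end with bounded $t$. Their durations and lengths are bounded. Suppose that their costs tend to $0$, and that either their initial points are bounded or their durations are bounded from below. Then a subsequence converges uniformly to a ray of $H^0$, possibly reduced to a point.
\item Let $S\subset\R^{2n}$ have a bounded projection on $(t,z)$. There are escape functions $E_-$ and $E_+$ that approximate $-\min(\dd(S,\cdot),1)$ and $\min(\dd(\cdot,S),1)$, respectively, to any given accuracy on any given slab $|t|\le T'$. For large $|(t,z)|$ they equal $\mp1+3\mu t$, respectively, with some $\mu>0$.
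\end{enumerate}
\end{lemma}

\begin{proof}
(1) Select measurably a point of $\mathcal V$ nearest to $(\omega,\dot\omega)$, with base point $\omega'$ and density matrix $\varpi$. Since $\nabla P^0$ is Lipschitz, the functions $\omega-\omega'$ and $\dot\omega-J\,\tr(\varpi\nabla P^0(\omega))$ are bounded in $L^1$ by a constant times the cost. The vector $J\,\tr(\varpi\nabla P^0)$ has $t$-component $1$ and norm at most $C\langle(t,z)\rangle$. This bounds the duration and, by Gronwall's lemma, the length.

If the duration is bounded from below, then $\omega$ is at a bounded distance from $\{\det P^0=0\}$ at some time, so $\tau$ is bounded too. When the costs tend to $0$, we extract a uniform limit of $\omega$ and a weak-$*$ limit of $\varpi$. The limits satisfy $P^0(\omega)\varpi=0$ and $\dot\omega=J\,\tr(\varpi\nabla P^0(\omega))$.

(2) The function $f=(1-\dd(S,\cdot))_+$ is $1$-Lipschitz. By (1), on its support $t$ is bounded from below, and $z$ is bounded when $t$ is. For $(\rho,Y)\in\mathcal V$, any $\rho'$ and $s>0$, the cost of a segment gives
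\[
f(\rho'+sY)\ge f(\rho')-s|\rho'-\rho|-s^2|Y|/2 .
\]
Thus the mollification $f_\mu$ of $f$ at scale $\mu$ satisfies $Y\cdot\nabla f_\mu(\rho)\ge-\mu$. Take $0\le\chi\le1$ with $\chi(t)=1$ for $t\le T'$, $\chi(t)=0$ for large $t$, and $|\chi'|\le\mu$. Then $E_-=\chi(t)f_\mu-1+3\mu t$ satisfies $Y\cdot\nabla E_-\ge\mu$, and it has the required accuracy for small $\mu$. The function $E_+$ is obtained in the same way, with time reversed.
\end{proof}

\subsection{Amplitudes without a connecting ray}
For $\tau=(\tau_0,\tau_1)\in\C^2$ define
\[
\mathcal B^\eps(\tau)=\iint\e^{\frac i\eps(\tau_0t-\tau_1(t'-T))}\,\e^{-\frac1{2\eps}(t^2+(t'-T)^2)}\,\mathcal A^\eps(t',t)\,dt\,dt' .
\]
Fourier inversion gives, for every $\tau^c\in\C^2$,
\begin{equation}\label{inversion}
\mathcal A^\eps(T,0)=(2\pi\eps)^{-2}\int_{\tau^c+\R^2}\mathcal B^\eps(\tau)\,d\tau .
\end{equation}
When $\Im\tau$ is small, the region $t>t'$ contributes an exponentially small amount to $\mathcal B^\eps$. Hence
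\begin{equation}\label{green}
\mathcal B^\eps(\tau)=-i\eps\,\langle f_1,\widehat P^{-1}f_0\rangle+O(\e^{-c/\eps}),
\end{equation}
where
\[
f_0=\e^{\frac i\eps\tau_0t-\frac{t^2}{2\eps}}\,\WP^\eps_{z_0}g^{\Gamma_0},\qquad f_1=\e^{\frac i\eps\bar\tau_1(t-T)-\frac{(t-T)^2}{2\eps}}\,\WP^\eps_{z_1}g^{\Gamma_1}.
\]

\begin{proposition}\label{prop:decay}
Let $\Theta_0,\Theta_1\subset\R$ be closed and $z_0',z_1'\in\R^{2d}$. Suppose that no ray of $H^0$ goes from $S_0=\{0\}\times\Theta_0\times\{z_0'\}$ to $S_1=\{T\}\times\Theta_1\times\{z_1'\}$. Then there are $c,C>0$ such that
\[
|\mathcal B^\eps(\tau)|\le C\e^{-c/\eps}\langle\tau\rangle^{-3}
\]
whenever $|\delta|$, $|z_j-z_j'|$ and the distances in $\C$ from $\tau_j$ to $\Theta_j$ are at most $c$. In particular $\mathcal A^\eps(T,0)=O(\e^{-c/2\eps})$ if $\Theta_0=\Theta_1=\R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:escape}, $d_0=\min(\dd(S_0,S_1),1)$ is positive, and there is an escape function with $E\ge-d_0/4$ on $S_0$ and $E\le-3d_0/4$ on $S_1$. For some $\rho_j\in S_j$ we have $|\F f_j(\rho)|\le C\eps^{-n/2}\e^{(o(1)-c_1|\rho-\rho_j|^2)/\eps}$, where $o(1)$ tends to $0$ with $c$. Lemma~\ref{lem:stab} with $G=bE$ gives
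\[
|\langle f_1,\widehat P^{-1}f_0\rangle|\le C\eps^{-1}\|f_1\|_{-G^\eps}\|f_0\|_{G^\eps}\le C\eps^{-1}\e^{(-bd_0/2+Cb^2+o(1))/\eps}.
\]
We choose $b$ small and then $c$ small. Then $\mathcal B^\eps$ is exponentially small, uniformly in $\tau$. On the other hand, time derivatives of $\mathcal A^\eps$ only let $\eps^{-1}\widehat H$ and its time derivatives act on the two wave packets. Integration by parts therefore gives $|\mathcal B^\eps|\le C\eps^{-C}\e^{|\Im\tau|^2/\eps}\langle\tau\rangle^{-6}$. The geometric mean of the two bounds is the claim.
\end{proof}

\section{Analysis along the complex ray}\label{sec:along}

Write $\gamma(t)=(t,-\lambda^\circ(t),z^\circ(t))$ and $\widehat\gamma(t)=(\gamma(t),[V(t)])\in\Sigma$. Put $I_k=[-k\eta,T+k\eta]$, with $\eta>0$ so small that $\gamma$ is defined on $I_4$ and meets no further crossing there. Then $\gamma|_{I_3}$ is the only ray that joins its end points. Fix a smooth function $k_0(t)$ such that $k_0=0$ on $I_1$, $k_0'>0$ outside $I_1$, and $k_0'=1$ for large $|t|$. A \emph{slice} is a set $\{t={\rm const}\}$ in $\R^{2n}\times\C{\rm P}^{N-1}$.

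\subsection{A degenerate escape function}
An escape function increases along $\gamma$, so the associated weight loses an exponential factor. We replace it by a function that is constant along $\gamma$, and for which positivity degenerates there only quadratically.

\begin{lemma}\label{lem:real}
There are a real function $\beta\in\mathcal C_0^\infty(\R)$, a function $G_0\in\mathcal E$, and a matrix function $M_0\in\mathcal C^\infty_b$ vanishing for large $|(t,z)|$, with the following properties.
\begin{enumerate}
\item $\beta$ is supported in the intervals $|t-t_j|<r_0/2$. On the $j$-th of them $\kappa_j\beta\ge0$, and $\beta(t_j)\ne0$.
\item On $\gamma(I_3)$ one has $J\nabla G_0=\beta\dot\gamma$ and $V^*M_0=\beta'V^*+2\beta\dot V^*$.
\item The function
\[
\Phi_0(\rho,[v])=|v|^{-2}\big\langle v,\big(\{P^0,G_0\}-\Re(M_0P^0)\big)v\big\rangle
\]
vanishes with its differential on $\widehat\gamma(I_3)$. At these points its Hessian on the slice is positive definite.
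\item $\Phi_0+k_0'$ has a positive lower bound outside any neighbourhood of $\widehat\gamma(I_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the local ansatz.} Put $\xi^\circ=\langle V,\partial_zH^0(t,z^\circ)V\rangle$ and
\[
w=z-z^\circ(t),\qquad\ell=\tau+\lambda^\circ(t)+\xi^\circ(t)\cdot w .
\]
By Assumption~\ref{hyp:ray}~a), $(t,\ell,w)$ are symplectic coordinates and $J\nabla\ell=\dot\gamma$ on $\gamma$. Moreover $P^0=\ell+K(t,w)$, with $K(t,0)=K(t)$ and $\langle V,K(t,w)V\rangle=O(|w|^2)$. For a real quadratic form $Q(t,w)$ in $w$, set
\[
G_{\rm loc}=\beta(t)\ell+Q(t,w),\qquad M_{\rm loc}=\beta'\1+2\beta V\dot V^* .
\]
These satisfy (2). The function $\Phi_{\rm loc}$ formed from them as in (3) is given by
\[
|v|^2\Phi_{\rm loc}=\big\langle v,\big(\partial_tQ+\{K,Q\}-\partial_t(\beta K)\big)v\big\rangle-2\beta\,\Re\big(\langle v,V\rangle\langle\dot V,(\ell+K)v\rangle\big).
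\]
On a slice we use the coordinates $(\ell,w,v')$, where $v=V+v'$ and $v'\perp V$. For $v'=0$ we get $\partial_tQ+\{\langle V,KV\rangle,Q\}-\partial_t(\beta\langle V,KV\rangle)=O(|w|^2)$. For $\ell=0$ and $w=0$, the term linear in $v'$ is $-2\beta\,\Re\langle\dot KV+K\dot V,v'\rangle=0$. Thus $\Phi_{\rm loc}$ vanishes with its differential on $\widehat\gamma$.

We want its Hessian to be positive definite on the kernel of the linearization of $P^0v$,
\[
\mathcal Z_t=\{(\ell,w,v'):\ \ell V+K(t)v'+w\cdot\partial_wK(t,0)V=0\}.
\]
Call this property $(*_t)$. By (F), it is equivalent to the positivity, for large $L$, of the Hessian of $\Phi_{\rm loc}+L|P^0v|^2$ on the whole slice. Hence it is open in $t$, and $L$ can be chosen uniformly on compact intervals. It is preserved if $(\beta,Q)$ is multiplied by a positive constant.

\smallskip
\emph{Step 2: the choice of $\beta$ and $Q$.} If $t$ is not a crossing time, then $\Sigma$ meets the slice near $\widehat\gamma(t)$ in a manifold parametrized by $w$, with tangent space $\mathcal Z_t$. The vanishing eigenvalue of $P^0$ is $\ell+h_{(2)}(t,w)+O(|w|^3)$, where $h_{(2)}=\frac12{\rm Hess}_zh\,w\cdot w$. On $\Sigma$, the function $\Phi_{\rm loc}$ is the bracket of this eigenvalue with $G_{\rm loc}$, so
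\[
\Phi_{\rm loc}|_\Sigma=\big(\partial_t+\{h_{(2)},\cdot\}\big)\widetilde Q+O(|w|^3),\qquad\widetilde Q=Q-\beta h_{(2)} .
\]
Therefore $(*_t)$ says that $\widetilde Q$, pulled back by the real linearized flow, has a positive definite time derivative.

Near $t_j$ take $\beta=\kappa_j$ and $Q=(C+C'(t-t_j))|w|^2$. By \eqref{pole}, $\kappa_jh_{(2)}$ is bounded from above as $t\uparrow t_j$. So we can fix $C$ such that, whatever $C'$ is, $\widetilde Q$ is positive definite for $t<t_j$ close to $t_j$. The set $\mathcal Z_{t_j}\cap\{w=0\}$ consists of the vectors with $\ell=0$ and $v'\in\ker K(t_j)$. On it, $|v|^2\Phi_{\rm loc}=-\kappa_j\langle v',\dot K(t_j)v'\rangle$, which is positive definite by Assumption~\ref{hyp:ray}~b). The constant $C'$ enters $\Phi_{\rm loc}$ at $t=t_j$ only through the term $C'|w|^2$. By (F), $(*_{t_j})$ holds for large $C'$, and then $(*_t)$ holds on an interval $|t-t_j|\le r$ with $r<r_0/4$.

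Multiply these local choices by constants $\Lambda_1,\dots,\Lambda_m>0$. We choose them successively so large that $\widetilde Q(t_{j+1}-r)$ exceeds the form obtained by transporting $\widetilde Q(t_j+r)$ with the linearized flow. Then $\widetilde Q$ extends smoothly to the remaining intervals, with a positive definite derivative along the flow. Extend $\beta$ in accordance with (1), and put $Q=\widetilde Q+\beta h_{(2)}$. Now $(*_t)$ holds on $I_4$.

It follows that there is a neighbourhood $\mathcal N\subset\{t\in I_4\}$ of $\gamma(I_3)$ over which $\Phi_{\rm loc}>0$ on $\Sigma\setminus\widehat\gamma$. Near $\widehat\gamma$ this comes from the Hessian. At the other points of $\Sigma$ over $\gamma$, which have $t=t_j$, it comes from b). Compactness gives $\mathcal N$.

\smallskip
\emph{Step 3: the global function.} Take $\chi\in\mathcal C_0^\infty(\mathcal N)$ equal to $1$ on an open neighbourhood $\mathcal N'$ of $\gamma(I_3)$. Put $\dd_-=\dd(\gamma(-3\eta),\cdot)$ and $\dd_+=\dd(\cdot,\gamma(T+3\eta))$. By Lemma~\ref{lem:escape}(1), the set $\{\dd_-+\dd_+\le\frac12\}$ is compact, and by uniqueness of the ray $\dd_-+\dd_+$ vanishes exactly on $\gamma(I_3)$. Hence $\{\dd_-\le2r_1,\ \dd_+\le2r_1\}\subset\mathcal N'$ for some $r_1\in(0,\frac18)$. Let $E_\pm$ be escape functions within $r_1/2$ of $\pm\min(\dd_\pm,1)$ for $t\in I_4$. Let $f$ be smooth, with $f=0$ on $(-\infty,r_1]$, $f'>0$ on $(r_1,\infty)$ and $f'=1$ on $[2r_1,\infty)$. The function
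\[
G_1=f(E_+)-f(-E_-)
\]
belongs to $\mathcal E$ and vanishes near $\gamma(I_3)$. On $\Sigma$ the form of $\{P^0,G_1\}$ is non-negative, and it is positive over $\{t\in I_4\}\setminus\mathcal N'$. We set
\[
G_0=\chi G_{\rm loc}+\Lambda G_1,\qquad M_0=\chi M_{\rm loc}+M_L .
\]
On $\Sigma$, the function $\Phi_0$ does not depend on $M_0$. If $\Lambda$ is large, then $\Phi_0+k_0'>0$ on $\Sigma\setminus\widehat\gamma(I_1)$. If $L$ is large, (3) holds, and so $\Phi_0+k_0'>0$ near $\widehat\gamma(I_1)$ except on this arc itself. This remains true in the same neighbourhood when $L$ is increased, and (F) then gives (4). Finally $M_L$ does not affect (2), because $V^*P^0=0$ on $\gamma$.
\end{proof}

\subsection{The adapted weight}
Let $\y=(\delta,z_0,z_1,\tau_0,\tau_1)$, with complex $\tau_j$, be close to
\[
\y^\circ=(0,z^\circ(0),z^\circ(T),-\lambda^\circ(0),-\lambda^\circ(T)).
\]
The functions $f_0$ and $\bar f_1$ of \eqref{green} are multiples of $\e^{i\tilde\phi_0/\eps}$ and $\e^{-i\tilde\phi_1/\eps}$, where
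\[
\tilde\phi_0(X)=\tau_0t+\tfrac i2t^2+\phi_0(x),\qquad\tilde\phi_1(X)=\tau_1(t-T)-\tfrac i2(t-T)^2+\bar\phi_1(x).
\]
The \emph{complex ray} is the trajectory $\zeta(t)=(X(t),\Xi(t))$ of $\tilde h=\tau+h$ in $\{\tilde h=0\}$, parametrized by its time component, such that
\[
\Xi(t_-)=\nabla\tilde\phi_0(X(t_-)),\qquad\Xi(t_+)=\nabla\tilde\phi_1(X(t_+))
\]
for some complex $t_-$ near $0$ and $t_+$ near $T$.

It exists, is locally unique and is analytic in $\y$, by the implicit function theorem with unknowns $X(t_-)$ and $t_+$. To see this, let $\widetilde F$ be the linearized flow of $\tilde h$ along $\gamma$, and let $\widetilde L_j$ be the plane of the width ${\rm diag}(i,\Gamma_j)$. A solution of the linearized problem is a pair $w\in\widetilde L_0$, $\varsigma\in\C$ with $\sigma(\dot\gamma(0),w)=0$ and $w'=\widetilde F(T)w+\varsigma\dot\gamma(T)\in\overline{\widetilde L_1}$. The vector $\dot\gamma(T)$ is real and $\sigma$-orthogonal to $\widetilde F(T)w$. So $0\ge\hh(w')=\hh(\widetilde F(T)w)\ge\hh(w)$ by Lemma~\ref{lem:flow}. This gives $w=0$, and then $\varsigma=0$.

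Let $\chi_0$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[T,\infty)$. We follow the complex ray along the path
\[
t_b(s)=s+ib\beta(s)+(1-\chi_0(s))\,t_-+\chi_0(s)(t_+-T),\qquad s\in I_3,
\]
which passes each $t_j$ on the same side as $\mathcal C$. We write $\zeta(t_b(s))=Z(\rho_s,\theta_s)$.

\begin{proposition}\label{prop:weight}
For each small $b>0$ there is a neighbourhood $\mathcal O_b$ of $\y^\circ$ such that, for $\y\in\mathcal O_b$, there is a dissipative pair $(G,M)$ for $P^\delta$ with
\[
\nabla G(\rho_s)=\theta_s\quad\text{for }0\le s\le T+\eta/2,\qquad|\nabla G|+|\nabla^2G|\le Cb .
\]
The constants $C$ and $R_0$ do not depend on $b$ and $\y$.
\end{proposition}

\begin{proof}
Let $\Pi_s$ be the projector $\Pi$ at $\zeta(t_b(s))$. Put $V_s=\Pi_sV(s+ib\beta(s))$ and define $W_s$ by $\Pi_s=V_sW_s^*$. For $\y=\y^\circ$ we have $\zeta=\gamma$ and $W_s=V(s-ib\beta(s))$. We choose $\mathcal O_b$ so small that $|\delta|\le b$, and that $t_b$, $\zeta\circ t_b$, $V_s$ and $W_s$ differ from their values for $\y^\circ$ by at most $b^2$ in $\mathcal C^5(I_3)$. As $\gamma$ and $V$ are holomorphic across the crossing times, we obtain in $\mathcal C^4(I_3)$
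\begin{gather*}
\rho_s=\gamma(s)+O(b),\qquad J\theta_s=b\beta\dot\gamma+O(b^2),\qquad t_b'=1+ib\beta'+O(b^2),\\
V_s=V+ib\beta\dot V+O(b^2),\qquad W_s=V-ib\beta\dot V+O(b^2).
\end{gather*}
By Lemma~\ref{lem:real}(2), both
\[
\mathsf e_s=\theta_s-b\nabla G_0(\rho_s)\qquad\text{and}\qquad\mathsf n_s=t_b'(s)W_s^*-V_s^*\big(\1+ibM_0(\rho_s)\big)
\]
are $O(b^2)$. For $\rho$ near $\gamma(I_2)$, let $s=s(\rho)$ be the parameter for which $\rho_s$ has the same $t$-component as $\rho$. With a fixed cut-off function $\chi_2$ supported in this region and equal to $1$ near $\gamma(I_2)$, put
\[
G^\sharp=bG_0+\chi_2\Big(\int_0^{s}\mathsf e_{s'}\cdot\dot\rho_{s'}\,ds'+\mathsf e_s\cdot(\rho-\rho_s)\Big),\qquad
M=\1+ibM_0+\chi_2\,|V_s|^{-2}V_s\mathsf n_s .
\]
The corrections are $O(b^2)$ in $\mathcal C^3$, and for $s$ near $I_2$ we have exactly
\begin{equation}\label{exact}
\nabla G^\sharp(\rho_s)=\theta_s,\qquad V_s^*M(\rho_s)=t_b'(s)\,W_s^* .
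\end{equation}

We claim that
\[
\Phi^\sharp(\rho,[v])=-b^{-1}|v|^{-2}\,\Im\langle v,MP(\zeta_{G^\sharp})v\rangle
\]
vanishes with its differential at $(\rho_s,[V_s])$. By \eqref{exact}, the matrix $MP(\zeta_{G^\sharp})$ at $\rho_s$ has $V_s$ as a right and as a left null vector. This takes care of the value and of the derivative in $v$. Since $J\nabla\tilde h=\dot\zeta$, the derivative of $\langle V_s,MP(\zeta_{G^\sharp})V_s\rangle$ in a real direction $Y$ is
\[
t_b'(s)\,\nabla\tilde h\cdot d\zeta_{G^\sharp}(Y)=-\sigma\big(d\zeta_{G^\sharp}(\dot\rho_s),\,d\zeta_{G^\sharp}(Y)\big).
\]
It is real, by \eqref{imsigma} and the symmetry of $\nabla^2G^\sharp$. The claim follows.

Let $\mathcal W$ be the union, over $t\in I_2$, of the balls of a small fixed radius around $\widehat\gamma(t)$ in the slice coordinates $(\ell,w,v')$. By \eqref{first}, $\Phi^\sharp=\Phi_0+O(b)$ in $\mathcal C^2(\mathcal W)$. By Lemma~\ref{lem:real}(3), $\Phi^\sharp$ is therefore convex on each of these balls for small $b$. Each ball contains a point $(\rho_s,[V_s])$, which is a critical zero. Hence $\Phi^\sharp\ge0$ on $\mathcal W$.

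Finally set $G=G^\sharp+bk_0(t)$, and let $\Phi$ be defined like $\Phi^\sharp$, with $G$ in place of $G^\sharp$. On $\mathcal W$ we have $\Phi\ge\Phi^\sharp\ge0$ by \eqref{mono}. Outside $\mathcal W$ we have $\Phi=\Phi_0+k_0'+O(b)>0$ by \eqref{first} and Lemma~\ref{lem:real}(4). So $(G,M)$ is dissipative, and $G=G^\sharp$ for $t\in I_1$.
\end{proof}

\subsection{Wave packets on the complex ray}
Denote the rescaled variables by $(\vartheta,y)\in\R\times\R^d$. For $\nu=(\nu_0,\nu_1)\in\R^2$ put
\[
\varphi^{(j)}(\vartheta,y)=\e^{i\nu_j\vartheta-\vartheta^2/2}\,g^{\Gamma_j}(y),\qquad j=0,1 .
\]
Let $\mathsf g(t)$ be the Gaussian solution of
\begin{equation}\label{profile}
i\partial_t\mathsf g=\mathsf H(t)\mathsf g,\qquad\mathsf g(t_-)=\varphi^{(0)},\qquad\mathsf H(t)=\op_1^w\big(\tfrac12{\rm Hess}\,\tilde h(\zeta(t))\,w\cdot w\big),
\end{equation}
along $t_b$; its existence is checked in the proof below. The operator $\mathsf H$ contains no derivative in $\vartheta$, so $\mathsf g$ depends on $\nu_0$ only through the factor $\e^{i\nu_0\vartheta}$. Let $\mathcal R(t)$ solve \eqref{transport} along the complex ray, starting from $\Pi$ at $t_-$.

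\begin{proposition}\label{prop:green}
There is a neighbourhood of $\y^\circ$ on which, uniformly in $\y$, for every fixed $\nu$ and $l$,
\[
\Big\langle\WP^\eps_{\overline{\zeta(t_+)}}\varphi^{(1)},\ \widehat P^{-1}\WP^\eps_{\zeta(t_-)}\varphi^{(0)}\Big\rangle=\frac i{\sqrt\eps}\,\e^{\frac i\eps\int_{t_-}^{t_+}\Xi\cdot dX}\Big(\sum_{j<l}\eps^{j/2}\,\mathsf c_j(\y,\nu)+O(\eps^{l/2})\Big).
\]
The matrices $\mathsf c_j$ are smooth in $\y$, one has $\mathsf c_j(\y,0)=0$ for odd $j$, and
\begin{equation}\label{c0}
\mathsf c_0(\y,\nu)=\int_\R\big\langle\varphi^{(1)},\widehat T^1(\varsigma\dot\zeta(t_+))\,\mathsf g(t_+)\big\rangle\,d\varsigma\ \ \mathcal R(t_+).
\end{equation}
\end{proposition}

\begin{proof}
We integrate wave packets along the ray, as is done for real orbits in \cite{PU}. In this proof $t$ is the parameter of the ray, and we set
\[
S(t)=\frac12\int_{t_-}^t\sigma(\zeta,\dot\zeta)\,dt',\qquad\mathcal T(t)=\e^{iS(t)/\eps}\,\widehat T^\eps(\zeta(t))\Lambda_\eps .
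\]
Let $\mathcal D(u)=\e^{-iS(t_+)/\eps}\langle\widehat T^\eps(\overline{\zeta(t_+)})\Lambda_\eps\varphi^{(1)},u\rangle$. By \eqref{group}, we must show that $\mathcal D(\widehat P^{-1}\mathcal T(t_-)\varphi^{(0)}\vec e\,)$ has the expansion $i\eps^{-1/2}\sum\eps^{j/2}\mathsf c_j\vec e$.

\smallskip
\emph{Step 1: the choice of $b$.} For $\y=\y^\circ$, the path $t_b$ satisfies $|\Im t|\le Cb$ and $|t-t_j|\ge cb$. Lemma~\ref{lem:flow} gives $\hh(w)\ge2\mu|w|^2$ on $\widetilde F(t)\widetilde L_0$, with $\mu=c|\log b|^{-2}$. After shrinking $\mathcal O_b$, the same inequality holds with $\mu$ instead of $2\mu$ for the flow along the complex ray. In particular $\mathsf g$ exists, by \eqref{meta}.

For $w=Z(\rho,\theta)$ in the transported plane, \eqref{imsigma} gives $\rho\cdot\theta\le-\mu|w|^2\le-\mu|\rho|^2/2$. Thus $w\mapsto\rho$ is a real-linear bijection onto $\R^{2n}$. For $\nu_0=0$, \eqref{annih} and \eqref{transl} then yield $|\F\Lambda_\eps\mathsf g(\rho)|\le C\eps^{-n/2}\e^{-\mu|\rho|^2/4\eps}$. For general $\nu_0$ and for polynomial multiples of $\mathsf g$, the same bound holds with $\mu/8$ in place of $\mu/4$.

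We now fix $b$ so that it is small compared with $\mu$, and take $G$ from Proposition~\ref{prop:weight}. By \eqref{imsigma},
\[
\frac d{ds}\Big(\tfrac12\rho_s\cdot\theta_s-\Im S(t_b(s))\Big)=\theta_s\cdot\dot\rho_s=\frac d{ds}G(\rho_s).
\]
After adding a constant to $G$, we therefore have $G(\rho_s)=\frac12\rho_s\cdot\theta_s-\Im S(t_b(s))$. Since $|\nabla^2G|\le Cb$, formula \eqref{transl} gives, for every polynomial multiple $\varphi$ of $\mathsf g(t_b(s))$ and every $u\in\mathcal S'$,
\begin{align}
|\F_G(\mathcal T(t_b(s))\varphi)(\rho)|&\le C\eps^{-n/2}\e^{-c|\rho-\rho_s|^2/\eps},\qquad0\le s\le T+\eta/2,\label{packet}\\
|\mathcal D(u)|&\le C\eps^{-n/2}\int\e^{-c|\rho-\rho_T|^2/\eps}\,|\F_Gu(\rho)|\,d\rho\le C\|u\|_{G^\eps}.\label{detector}
\end{align}
For the second line one writes $u=\widehat T^\eps(\zeta(t_+))v$ when $u\in\mathcal G$, uses that $\F$ is an isometry, and extends by density as in Lemma~\ref{lem:weight}.

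\smallskip
\emph{Step 2: the formal solution.} Let $P_j(t)$ be the quantization by $\op_1^w$ of the Taylor term of degree $j$ of $P$ at $\zeta(t)$. By \eqref{group}, $i\eps\partial_t\mathcal T=\sqrt\eps\,\mathcal T\,\op_1^w(\nabla\tilde h\cdot w)$. Put $K_1=P_1-\op_1^w(\nabla\tilde h\cdot w)$, so that $\Pi K_1\Pi=0$. For $\varphi^\eps=\sum\eps^{j/2}\varphi_j(t)$, the equation $(i\eps\partial_t-\widehat P)\mathcal T\varphi^\eps=0$ becomes
\begin{equation}\label{hier}
P_0\varphi_j+K_1\varphi_{j-1}+\sum_{k\ge2}P_k\varphi_{j-k}=i\partial_t\varphi_{j-2},\qquad j\ge0,
\end{equation}
where terms with negative index are zero. Applying $R$ expresses $(\1-\Pi)\varphi_j$ through the earlier terms. Applying $\Pi$ to the equation with index $j+2$, and inserting the expression for $(\1-\Pi)\varphi_{j+1}$, gives
\[
i\,\Pi\,\partial_t(\Pi\varphi_j)=\Pi(P_2-K_1RK_1)\Pi\varphi_j+(\text{terms in }\varphi_0,\dots,\varphi_{j-1}).
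\]
We have $\op_1^w(w_k)\op_1^w(w_{k'})=\op_1^w(w_kw_{k'})+\frac i2J_{kk'}$. With second order perturbation theory for $\tilde h$, this shows that $\Pi(P_2-K_1RK_1)\Pi=\mathsf H\,\Pi+i\Omega$. Writing $\Pi\varphi_j=\mathcal R(t)\tilde\varphi_j$, we are left with $(i\partial_t-\mathsf H)\tilde\varphi_j=$ known terms. On polynomial multiples of $\mathsf g$ the operator $i\partial_t-\mathsf H$ does not raise the degree, so this is a linear differential system for finitely many coefficients.

Hence \eqref{hier} is solved by polynomial multiples of $\mathsf g(t)$, holomorphic in $t$, with $\Pi\varphi_j(t_-)$ at our disposal. We determine these data, together with correctors $\psi_j=(\1-\Pi)\psi_j$, recursively from
\[
\varphi_j(t_-)+\sum_{k\le j}P_k(t_-)\psi_{j-k}=\begin{cases}\varphi^{(0)}\vec e,&j=0,\\0,&j\ge1.\end{cases}
\]
In particular $\varphi_0=\mathsf g\,\mathcal R\vec e$. If $\nu=0$, then $\varphi_j$ has parity $(-1)^j$ in $(\vartheta,y)$.

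\smallskip
\emph{Step 3: the error.} Truncate $\varphi^\eps$ and $\sum\eps^{j/2}\psi_j$ to $j<l'$, with $l'$ large. Put $t_e=t_++\eta/2$ and, integrating along $t_b$,
\[
u_{\rm app}=\frac i\eps\int_{t_-}^{t_e}\mathcal T(t)\varphi^\eps(t)\,dt+\mathcal T(t_-)\sum_{j<l'}\eps^{j/2}\psi_j .
\]
The Taylor remainder of order $l'$ of $P$ at $\zeta_G(\rho_s)$ satisfies, up to a constant factor, the hypothesis of Lemma~\ref{lem:weight}(1) at each $\rho_0$, with $r=2|\rho_0-\rho_s|$. With \eqref{packet} we obtain, in the norm $\|\cdot\|_{G^\eps}$,
\[
\widehat Pu_{\rm app}=\mathcal T(t_-)\varphi^{(0)}\vec e-\mathcal T(t_e)\varphi^\eps(t_e)+O(\eps^{l'/2-1}).
\]
Lemma~\ref{lem:stab} and \eqref{detector} now give
\[
\mathcal D\big(\widehat P^{-1}\mathcal T(t_-)\varphi^{(0)}\vec e\,\big)=\mathcal D(u_{\rm app})+\mathcal D\big(\widehat P^{-1}\mathcal T(t_e)\varphi^\eps(t_e)\big)+O(\eps^{l'/2-2}).
\]
The middle term is small by causality. For $\y=\y^\circ$, both $\zeta$ and $S$ are real at $t_+$ and at $t_e$. The source is thus a Gaussian centred at time $T+\eta/2$, while $\mathcal D$ tests against a Gaussian centred at the earlier time $T$. The formula for $\widehat P^{-1}$ and unitarity bound the term by $C\eps^{-C}\e^{(o(1)-c)/\eps}$, where $o(1)\to0$ as $\y\to\y^\circ$. It is exponentially small after shrinking the neighbourhood.

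\smallskip
\emph{Step 4: the main term.} By \eqref{packet} and \eqref{detector}, the correctors and the part of the integral away from $s=T$ contribute $O(\e^{-c/\eps})$ to $\mathcal D(u_{\rm app})$. Near $s=T$ the path is $t=t_++\sqrt\eps\,\varsigma$ with $\varsigma$ real, and \eqref{group} gives
\[
\mathcal D(\mathcal T(t)\varphi^\eps(t))=\exp\Big(\frac i{2\eps}\int_{t_+}^t\sigma(\zeta-\zeta(t_+),\dot\zeta)\,dt'\Big)\Big\langle\varphi^{(1)},\widehat T^1\Big(\frac{\zeta(t)-\zeta(t_+)}{\sqrt\eps}\Big)\varphi^\eps(t)\Big\rangle .
\]
The integral in the exponent is $O((t-t_+)^3)$. The scalar product is a polynomial in $(\sqrt\eps,\varsigma)$ times a Gaussian in $\varsigma$, with coefficients holomorphic in $t$. This Gaussian decays, because $\dot\zeta(t_+)$ is close to the non-zero real vector $\dot\gamma(T)$. Taylor expansion in $t-t_+=\sqrt\eps\,\varsigma$ gives the expansion and \eqref{c0}. If $\nu=0$, the integrand is invariant under $(\sqrt\eps,\varsigma)\mapsto(-\sqrt\eps,-\varsigma)$, so the odd terms vanish.
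\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and of its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\nu=0$ we have $f_0=\eps^{1/4}\e^{i\tilde\phi_0(X(t_-))/\eps}\WP^\eps_{\zeta(t_-)}\varphi^{(0)}$, and similarly for $f_1$. Put
\[
\widetilde\Psi=\tilde\phi_0(X(t_-))+\int_{t_-}^{t_+}\Xi\cdot dX-\tilde\phi_1(X(t_+)).
\]
This function is real at $\y^\circ$, so the remainder in \eqref{green} is negligible near $\y^\circ$. Proposition~\ref{prop:green} gives there
\begin{equation}\label{Bexp}
\mathcal B^\eps(\tau)=\eps\,\e^{i\widetilde\Psi/\eps}\Big(\sum_{j<l}\eps^j\,\mathsf c_{2j}(\y,0)+O(\eps^l)\Big).
\end{equation}

Let $z(t)$ solve \eqref{bvp}, put $\tau^c=(-h(0,z(0)),-h(T,z(T)))$, and let $\y^c=(\delta,z_0,z_1,\tau^c)$. The complex ray for $\y^c$ is $(t,-h(t,z(t)),z(t))$, with $t_-=0$, $t_+=T$ and $\widetilde\Psi=\Psi$. Replacing $\tau^c$ by $\tau^c+\sqrt\eps\,\nu$ multiplies the profile of $f_j$ by $\e^{i\nu_j\vartheta}$. Proposition~\ref{prop:green}, applied at $\y^c$, thus gives
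\begin{equation}\label{limit}
\lim_{\eps\to0}\eps^{-1}\e^{-i\Psi/\eps}\mathcal B^\eps(\tau^c+\sqrt\eps\,\nu)=\mathsf c_0(\y^c,\nu)=\iint\e^{i(\nu_0\vartheta-\nu_1\vartheta')}B(\vartheta',\vartheta)\,d\vartheta\,d\vartheta'\ \mathcal R .
\end{equation}
Here we used that the time component of $\dot\zeta$ is $1$, and, with $\mathsf g$ taken for $\nu_0=0$,
\[
B(\vartheta',\vartheta)=\e^{-\vartheta'^2/2}\,\big\langle g^{\Gamma_1},\big(\widehat T^1((\vartheta'-\vartheta)\dot\zeta(T))\,\mathsf g(T)\big)(\vartheta',\cdot)\big\rangle_{L^2(\R^d)} .
\]
Restricting \eqref{profile} to $\vartheta=0$ shows that $B(0,0)=\langle g^{\Gamma_1},\mathcal M[F(T)]g^{\Gamma_0}\rangle\ne0$. The function $B/B(0,0)$ is the exponential of a quadratic form. The real part of this form is negative definite for the reference parameters, where $\dot\zeta(T)$ is real and $|B|\le\e^{-\vartheta'^2/2}\|\mathsf g(T)(\vartheta,\cdot)\|$. By continuity it is so nearby. Therefore
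\[
\mathsf c_0(\y^c,\nu)=\mathsf c_0(\y^c,0)\,\e^{\frac i2\mathsf Q\nu\cdot\nu},\qquad\Im\mathsf Q>0,\qquad\mathsf c_0(\y^c,0)\neq0 .
\]
Comparing \eqref{limit} with \eqref{Bexp}, we find $\partial_\tau\widetilde\Psi=0$ and $\partial_\tau^2\widetilde\Psi=\mathsf Q$ at $\tau^c$.

We insert this in \eqref{inversion}. Fix $r>0$ such that \eqref{Bexp} holds and $\Im(\widetilde\Psi-\Psi)\ge c|\tau-\tau^c|^2$ for real $\tau-\tau^c$ of length at most $r$, for all parameters near the reference ones. Split the integral by a smooth cut-off function supported in this disc and equal to $1$ on the disc of radius $r/2$.

On the outer part, $|\tau_j-\tau_j^c|\ge r/4$ for $j=0$ or $j=1$. Let $\Theta_j$ be the set of real numbers at distance at least $r/4$ from the reference value of $\tau_j$, and let $\Theta_{1-j}=\R$. By Assumption~\ref{hyp:ray}~c), Proposition~\ref{prop:decay} applies, and this part is $O(\e^{-c'/\eps})$. We shrink $\mathcal O$ so that $|\Im\Psi|\le c'/2$, which makes it negligible.

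On the inner part, the remainder of \eqref{Bexp} contributes $O(\eps^l)\e^{-\Im\Psi/\eps}$. To the other terms we apply the stationary phase theorem for phases with non-negative imaginary part and a non-degenerate real critical point \cite[Theorem~7.7.5]{Ho}. It gives an expansion in integer powers of $\eps$, uniform in the parameters and with smooth coefficients. Its first term is
\[
a_0=(2\pi)^{-2}\int_{\R^2}\mathsf c_0(\y^c,\nu)\,d\nu=B(0,0)\,\mathcal R .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wp}]
Take $\Gamma_1=i\1$. Solutions of \eqref{bvp} are stationary for the action, so
\begin{equation}\label{dPsi}
\partial_{z_0}\Psi=(-p(0),\,q(0)-q_0),\qquad\partial_{z_1}\Psi=(p(T),\,q_1-q(T)).
\end{equation}
Thus $z_1$ is a critical point of $\Im\Psi$ if and only if $z(T)$ is real, and then $z(T)=z_1$. Let $z_*$ be such a point. Under a variation $u$ of $z_1$, the variation of $z(T)$ is the unique $w\in F(T)L_{\Gamma_0}$ with $w-u\in\overline{L_{i\1}}$. The same rule, and the same formula \eqref{dPsi}, hold for the quadratic phase $\Psi_2$ of the Gaussian integral
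\[
\langle g^\eps_{z_1},\WP^\eps_{z_*}\varphi_*\rangle=\langle g^{i\1},\varphi_*\rangle\,\e^{i\Psi_2(z_1)/\eps}.
\]
Hence $\Psi(z_1)=S_*+\Psi_2(z_1)+O(|z_1-z_*|^3)$, where $\Im\Psi_2\ge c|z_1-z_*|^2$. For the reference parameters, $z^\circ(T)$ is therefore a non-degenerate minimum of $\Im\Psi$. The implicit function theorem gives a locally unique $z_*$, analytic in $(\delta,z_0)$.

For $z_1=z_*+u$ with $u$ small, Theorem~\ref{thm:main} now yields
\[
\big|\big\langle g^\eps_{z_1},\psi^\eps(T)-\e^{iS_*/\eps}\mathcal R\vec e\;\WP^\eps_{z_*}\varphi_*\big\rangle\big|\le C\e^{-\alpha/\eps}\big(\eps+|u|+|u|^3/\eps\big)\,\e^{-c|u|^2/\eps}\,|\vec e\,| .
\]
The right hand side is $O(\sqrt\eps\,\e^{-\alpha/\eps})$ in $L^2((2\pi\eps)^{-d}dz_1)$. The Gaussian $\WP^\eps_{z_*}\varphi_*$ has exponentially small mass outside a neighbourhood of $z_*$. A compact set that is not reached by rays contributes $O(\e^{-c/\eps})$, by Proposition~\ref{prop:decay} and a finite covering. This is negligible, since $\alpha\to0$ as $(\delta,z_0)\to(0,z^\circ(0))$. The estimate follows, and $\alpha\ge0$ by unitarity.

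Suppose that $\alpha=0$ and $m\ge1$. Proposition~\ref{prop:decay}, with $H^\delta$ in the role of $H^0$, shows that a ray of $H^\delta$ joins $z_0$ to $z_*$. As $(\delta,z_0)\to(0,z^\circ(0))$, such rays converge uniformly to the reference ray, by the compactness argument of Lemma~\ref{lem:escape}(1) and Assumption~\ref{hyp:ray}~c). So they start with $\lambda=h(0,z_0)$. By b), the number of eigenvalues below $\lambda(t)$ is not the same shortly before and shortly after $t_1$. Hence $\lambda(t)$ does not stay simple. Up to the first time at which it is multiple, the ray is the real trajectory issued from $z_0$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
We have $\alpha=\min_{z_1}\Im\Psi$ with a non-degenerate minimum. So $\alpha$ is analytic, and \eqref{dPsi} gives $\Im z(0)=J\nabla_{z_0}\alpha$.

(1) Let $h_1$ be the eigenvalue followed by the reference ray. Along $\mathcal C$ we have $h=h_1+\delta h^{(1)}+\delta^2h^{(2)}+O(\delta^3)$. The functions $h^{(1)}$ and $h^{(2)}-\tr(\Pi_1\partial_\delta H\,\Pi_2\partial_\delta H)/(h_1-h_2)$ are real-analytic across the crossing. The action $\Psi'$ of the real Hamiltonian $h_1+\delta h^{(1)}$ satisfies $\min\Im\Psi'=0$, with the minimum at $z^\circ(T)+O(\delta)$. By stationarity, $\Psi=\Psi'-\delta^2\int_{\mathcal C}h^{(2)}dt+O(\delta^3)$, together with derivatives in $z_1$. Thus
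\[
\alpha=-\delta^2\,\Im\int_{\mathcal C}h^{(2)}(t,z^\circ(t))\,dt+O(\delta^3).
\]
It remains to use $h_1-h_2=\kappa_1a(t-t_1)+O((t-t_1)^2)$ along $z^\circ$, and $\Im\int_{\mathcal C}dt/(t-t_1)=-\kappa_1\pi$.

(2) The residue \eqref{pole} for the flow $F$ is given by $\kappa_1\mathsf S_1=2c\otimes c/a$. By \eqref{frob}, the limit $c_0$ exists and $F(T)=F''(\1-\frac{2\pi i}a\,Jc_0\otimes c_0)$ with $F''$ real. Put $\theta=\nabla_{z_0}\alpha$. Since $\Gamma_0=i\1$, we have $w:=z(0)-z^\circ(0)=u-\theta+iJ\theta$. To first order in $u$, the end point is real if and only if $w-\frac{2\pi i}a(c_0\cdot w)Jc_0$ is real. Taking the dot product with $c_0$ shows that $c_0\cdot w$ is then real, and hence $\theta=\frac{2\pi}a(c_0\cdot(u-\theta))c_0$. This gives $\theta=2\pi(c_0\cdot u)c_0/(a+2\pi|c_0|^2)+O(|u|^2)$, and we integrate.
\end{proof}

\appendix

\section{The linearized flow near a crossing}

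Here $\delta=0$, and $F$ denotes the linearized flow either of $h$ along $z^\circ$ or of $\tilde h=\tau+h$ along $\gamma$. It is continued from $t=0$ to the union of a real neighbourhood of $[0,T]$ and the half discs $\{|t-t_j|\le r_0,\ \kappa_j\Im t\ge0\}$, with the points $t_j$ removed. Put $\mathsf l(t)=1+\sum_j|\log|t-t_j||$.

\begin{lemma}\label{lem:flow}
For small $r_0$ one has on this set
\[
\|F(t)\|\le C\,\mathsf l(t),\qquad\hh(F(t)w)\ge\hh(w)-C\,|\Im t|\,\mathsf l(t)^2|w|^2 .
\]
\end{lemma}

\begin{proof}
For real $t$ and $w$, the Hessian $\mathsf S(t)$ of the eigenvalue is given by
\[
\mathsf S(t)w\cdot w=\langle V,\partial_w^2P^0\,V\rangle-2\langle\partial_wP^0\,V,R\,\partial_wP^0\,V\rangle,
\]
where $\partial_w$ is the derivative in the direction $w$. By the description of the eigenvalues of $K$ in Section~\ref{sec:complex}, $R$ has a simple pole at $t_j$, and its residue is semi-definite of sign $-\kappa_j$. Hence
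\begin{equation}\label{pole}
\mathsf S(t)=\frac{\mathsf S_j}{t-t_j}+\text{holomorphic},\qquad\mathsf S_j\text{ real symmetric},\quad\kappa_j\mathsf S_j\ge0 .
\end{equation}
Along $\e^{sJ\mathsf S_j}w$, $s\in\R$, the seminorm $|(\kappa_j\mathsf S_j)^{1/2}\cdot|$ is conserved, so the velocity is bounded and $\|\e^{sJ\mathsf S_j}\|\le C(1+|s|)$. In particular the eigenvalues of $J\mathsf S_j$ are purely imaginary, and no two differ by a non-zero integer.

The system $\dot F=J\mathsf SF$ therefore has a fundamental matrix $Y(t)(t-t_j)^{J\mathsf S_j}$, with $Y$ holomorphic, real on the real axis, and $Y(t_j)=\1$; see \cite[Ch.~4, Theorem~4.1]{CL}. The symplectic form is conserved, so letting $t\downarrow t_j$ shows that $Y$ is symplectic. On the half disc we thus have
\begin{equation}\label{frob}
F(t)=Y(t)\,|t-t_j|^{J\mathsf S_j}\,\e^{-i\omega\kappa_jJ\mathsf S_j}\,F_j ,
\end{equation}
where $\omega\in[0,\pi]$ is the angle between $t-t_j$ and the negative real axis, and $F_j$ is a real symplectic matrix times $F(t_j-r_0)$. Real symplectic matrices preserve $\hh$. For $w_\omega=\e^{-i\omega\kappa_jJ\mathsf S_j}w$ one has $\frac d{d\omega}\hh(w_\omega)=\kappa_j\mathsf S_jw_\omega\cdot\bar w_\omega\ge0$. Since $Y(t)=Y(\Re t)+O(|\Im t|)$, both estimates follow by induction on $j$.
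\end{proof}

\section{Systems with two levels}\label{app:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Shift time so that the crossing point $z^\flat$ is reached at $t=0$. For $t<0$ the trajectory solves $\dot z=J\nabla v+\sum_k\mathsf n_kJ\nabla f_k$, with $\mathsf n=\pm f/|f|$. By the bracket conditions, $\frac d{dt}f(z(t))\to u_0:=\{v,f\}(z^\flat)\ne0$. Hence $\mathsf n\to\mp u_0/|u_0|$, and $y(t)=(z(t)-z^\flat)/t$ has a limit $y_0$ with $df(z^\flat)y_0=u_0$.

Write $f(z^\flat+ty)=t\,u(t,y)$. Near $(0,y_0)$ the function $\mathsf n(t,y)=\mp u/\sqrt{u\cdot u}$ is holomorphic, and so is
\[
\mathsf X(t,y)=J\nabla v(z^\flat+ty)+\sum_k\mathsf n_k(t,y)\,J\nabla f_k(z^\flat+ty).
\]
The equation of motion becomes $y(t)=\int_0^1\mathsf X(st,y(st))\,ds$, and $\mathsf X(0,y_0)=y_0$. The range of $\partial_y\mathsf X(0,y_0)$ lies in the span of the vectors $J\nabla f_k(z^\flat)$. This span lies in $\ker df(z^\flat)$, on which $\partial_y\mathsf X(0,y_0)$ vanishes. So this matrix is nilpotent, and it has norm less than $\frac12$ for a suitable norm on $\C^{2d}$. For small $r$, the right hand side of the integral equation is then a contraction near $y_0$, both on continuous functions on $[-r,0]$ and on bounded holomorphic functions on $|t|<r$. By uniqueness, the trajectory extends analytically.

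Let $V(t)$ be an analytic unit eigenvector of $\sum\mathsf n_k\sigma_k$ for the eigenvalue $1$. The corresponding eigenvalue of $H^0$ is $v\mp t|u|$, so the two levels are exchanged at $t=0$. The other eigenvalue of $K$ is $\pm2t|u|$. This proves a) and b).

For c), return to the original time variable and recall that $\lambda$ is constant along rays. The second eigenvalue of $H^0$ lies on one side of $\lambda^\circ$ at $z^\circ(0)$ and on the other side at $z^\circ(T)$. Thus $\lambda^\circ$ is the only common eigenvalue of the two matrices, and any ray between these points has $\lambda=\lambda^\circ$. It coincides with the reference ray on $[0,t_1)$ by forward uniqueness, and on $(t_1,T]$ by backward uniqueness.
\end{proof}

\end{document}
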